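\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\pr}{pr}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\m}{\mathbf{m}}

\begin{document}
\title[Weighted divisibility for Alexander invariants]{Weighted divisibility for the Alexander invariants of hypersurface complements}
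\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S20, 32S22, 32S60; Secondary 14J70, 14F17, 14F35.}
\keywords{hypersurface complement, Alexander module, local system, Lefschetz theorem, Milnor fiber}

\begin{abstract}
We attach a numerical weight to any closed set of singular points of a projective hypersurface, and prove that a set of weight less than one can be omitted from the local-to-global divisibility theorem of Dimca and Maxim. This gives inequalities between the degree and the singularities which hold at each point in the support of an Alexander module below the middle degree. For isolated contributions, the exponent in these inequalities is optimal in every dimension. We end with a higher dimensional analogue of Nori's theorem, with integer coefficients and arbitrary isolated singularities.
\end{abstract}

\maketitle

\section{Introduction}

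The Alexander invariants of the complement $\U$ of a hypersurface $V\subset\C\PP^{n+1}$ are controlled in degrees $k\le n$ by the singularities of $V$, see for instance \cite{Li1}, \cite{Li2}, \cite{Max}, \cite{DM}, \cite{LM}, and for hyperplane arrangements \cite{CDO}, \cite{BDY}, \cite{Xie}. The main theorem of Dimca and Maxim \cite[Theorem 3.2]{DM} says that if a character $\lambda$ lies in the support of the Alexander module $A^k(\U)$, then each component of $V$ contains a point where $\lambda$ lies in the support of a local module. Liu and Maxim \cite{LM} extended this to homology modules and characteristic varieties. For arrangements, Xie \cite{Xie} recently showed that the resonant edges must in addition satisfy a linear balancing condition. For plane curves, the theorems of Nori \cite{No} and Degtyarev \cite{De} give a nonlinear condition: singular points which are few compared with the square of the degree contribute nothing. We prove a theorem of this last kind in all dimensions, for arbitrary singularities and coefficients.

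In section \S2, after recalling the Alexander modules, we define the \emph{weight} of a closed subset $\Sigma\subset V$. It has the form
$$\sum_S\binom{p}{e_S}\deg S\,\Big(\frac{\nu_S}{d}\Big)^{e_S},\qquad p=\Big\lfloor\frac{k+1}{2}\Big\rfloor+1 .$$
Here $S$ runs over the centers in $\Sigma$ of the resonant divisors of a resolution, $\nu_S$ is a local multiplicity, $e_S$ depends only on $k$ and $\codim S$, and $d$ is the degree of any chosen integral combination of the components of $V$. We also prove a Lefschetz lemma and an interpolation lemma.

In section \S3, Theorem \ref{main} shows that \emph{any set of weight less than one may be omitted from the divisibility theorem}. Thus the locus which is known from \cite{DM} to be non-empty has in fact weight at least one, see Corollary \ref{corsupp}. If $k=n$ and this locus meets a component of degree $d$ in finitely many points, we get
\begin{equation}\label{intro}
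\sum_x\nu_x^{\,p}\ \ge\ d^{\,p}.
\end{equation}
So, for singularities of bounded complexity, one point is replaced by a number of points of order $d^p$. Theorems 3.2 and 3.6 of \cite{DM}, the local-to-global inclusion of \cite{LM} and the balancing condition of \cite{Xie} all come from sets of weight zero. For $k=1$ our inequality is close to the results of Nori and Degtyarev. For $k\ge2$ it is new as far as we know, even for hyperplane arrangements.

In section \S4, we show by examples that equality occurs in \eqref{intro}, and that the exponent $p$ cannot be increased for any $n$. We also treat a class of plane arrangements in $\C\PP^3$, for which our bound is within a factor $2$ of the truth.

In the last section $V$ has isolated singularities. Libgober \cite{Li2} proved vanishing theorems for $\pi_n(\U)$ and left aside the question of explicit numerical conditions. Theorem \ref{nori} gives $\pi_n(\U)=0$ as soon as the total Tjurina number is less than $(d/2)^r/r!$, where $r=\lfloor n/2\rfloor+1$. This exponent is again optimal. Lindner's bound \cite{Lin} for hypersurfaces with defect is linear in $d$.

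Throughout, a local system has as stalk a finitely generated module over a commutative Noetherian ring of finite global dimension. This includes $\Z$, all fields, Laurent polynomial rings and their localizations.

\section{Alexander Modules and Resonant Divisors}

\subsection{Alexander Modules}
Let $V=V_0\cup\dots\cup V_s$ be a reduced hypersurface in $\PP=\C\PP^{n+1}$, $n\ge1$, with irreducible components $V_i=\{f_i=0\}$ of degrees $d_i$. Let $j:\U=\PP\setminus V\to\PP$ be the inclusion. For $x\in V$, let $\U_x$ be the intersection of $\U$ with a small open ball at $x$. If $\F$ is a local system on $\U$, the stalk of $R^qj_*\F$ at $x$ is $H^q(\U_x,\F)$.

Whenever Alexander modules are mentioned, $V_0=H$ is a hyperplane in arbitrary position, so that our $V$ is the divisor $V\cup H$ of \cite{DM}. The meridians $\gamma_1,\dots,\gamma_s$ then form a basis of $H_1(\U)$. Let $\LL$ be the local system with stalk $R_s=\C[t_1^{\pm1},\dots,t_s^{\pm1}]$ on which $\gamma_i$ acts by $t_i$. The Alexander modules are
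$$A_k(\U)=H_k(\U,\LL),\qquad A^k(\U)=H^k(\U,\LL^\vee),$$
and their supports lie in $\T^s=(\C^*)^s$. For $\lambda\in\T^s$ put $\lambda_0=\prod_{i\ge1}\lambda_i^{-d_i}$. We write $\LL_\lambda$ for the complex rank one local system with monodromies $\lambda_i$, and $\LL^\vee_{(\lambda)}$ for the localization of $\LL^\vee$ at the maximal ideal of $\lambda$. Since $\U$ has the homotopy type of a finite complex,
\begin{equation}\label{cohsupp}
\lambda\in\supp A^k(\U)\iff H^k(\U,\LL^\vee_{(\lambda)})\ne0,
\end{equation}
and similarly for $\U_x$. By \cite[Proposition 2.5]{DM} and the duality between $H_q(\U,\LL_\lambda)$ and $H^q(\U,\LL_\lambda^\vee)$,
\begin{equation}\label{homsupp}
\lambda\in\supp A_k(\U)\ \Longrightarrow\ H^q(\U,\LL_\lambda^\vee)\ne0\ \text{ for some } q\le k.
\end{equation}

\subsection{The Weight of a Closed Subset}\label{weight}
Fix a local system $\F$ on $\U$ and an integer $0\le k\le n$, and put $p=\lfloor (k+1)/2\rfloor+1$. Fix also a vector $a\in\Z^{s+1}$, with entries of any sign, such that
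$$d:=\sum a_id_i>0 .$$
We set $f^a=\prod f_i^{a_i}$ and $W=\bigcup_{a_i>0}V_i$. The basic case is $f^a=f_1$, $W=V_1$.

Let $\Sigma\subset W$ be Zariski closed. Choose an embedded resolution $\pi:Z\to\PP$. By this we mean that $Z$ is smooth and projective, $\pi$ is an isomorphism over $\U$, the divisor $D=\pi^{-1}(V)$ has simple normal crossings, and $\pi^{-1}(\Sigma)$ is a union of components of $D$. For a component $E$ of $D$ we use the following terms.
\begin{itemize}
\item The \emph{center} of $E$ is $\pi(E)$, and $b_E\ge1$ is the vanishing order along $E$ of the ideal of $\pi(E)$.
\item The \emph{multiplicity vector} of $E$ is $\m_E=(\ord_E\pi^*V_i)_{0\le i\le s}$.
\item $E$ is \emph{resonant} if $T_E-\mathrm{id}$ is not bijective, where $T_E$ is the monodromy of $\F$ along a meridian of $E$.
\end{itemize}
For $\F=\LL_\lambda^\vee$ and for $\F=\LL^\vee_{(\lambda)}$, resonance means $\lambda^{\m_E}=\prod_{i\ge0}\lambda_i^{\ord_E\pi^*V_i}=1$.

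\begin{defn}
Let $\E$ be the set of resonant components $E$ such that $\pi(E)\subset\Sigma$, $\codim\pi(E)\le k+1$ and $a\cdot\m_E>0$. For the center $S$ of a member of $\E$, put
$$\nu_S=\max\Big\{\frac{a\cdot\m_E}{b_E}:E\in\E,\ \pi(E)=S\Big\},\qquad e_S=\max\Big\{1,\ \codim S-\Big\lfloor\frac k2\Big\rfloor\Big\}.$$
The \emph{weight} of $\Sigma$ is the sum over these centers
$$w(\Sigma)=\sum_S\binom{p}{e_S}\deg S\,\Big(\frac{\nu_S}{d}\Big)^{e_S}.$$
\end{defn}

The weight depends on $\F$, $k$, $a$ and $\pi$, and our results hold for every choice. The number $\nu_S$ is read off from the resolution over a general point of $S$. For instance, if $V$ is resolved at a point $x$ by one blow-up and the exceptional divisor lies in $\E$, then $\nu_x=\sum a_i\operatorname{mult}_xV_i$. A center of codimension $k+1$ has $e_S=p$ and contributes $\deg S\,(\nu_S/d)^p$.

\subsection{Two Preliminary Lemmas}
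The first lemma is a cohomological form of the Lefschetz theorem with large fibers of Goresky and MacPherson \cite[II.1.2]{GM}. As in \cite{CDO} and \cite{DM}, the tool is Artin's vanishing theorem: if $K\in{}^pD^{\ge0}$ is a constructible complex on an affine variety, then its hypercohomology with compact supports vanishes in negative degrees, see \cite[Theorem 10.3.8]{KS} or \cite[Corollary 6.0.4]{Sch}.

\begin{lemma}\label{lef}
Let $\F$ be a local system on a smooth connected variety $X$, let $\phi:X\to\C^\ell$ be a morphism, and put $X_c=\{|\phi|>c\}$. Assume that $2\codim\phi^{-1}(0)\ge k+1$, and that $\codim\phi^{-1}(T)\ge k+1-\dim T$ for every subvariety $T$ of $\C^\ell\setminus\{0\}$. Then
$$\varinjlim_{c\to\infty}H^q(X,X_c;\F)=0\qquad\text{for } q\le k.$$
In particular, $H^q(X,\F)\to H^q(X_c,\F)$ is injective for all $c$ and all $q\le k$.
\end{lemma}

\begin{proof}
Choose an algebraic Whitney stratification of $\C^\ell$ adapted to $K=R\phi_*\F$, with $\{0\}$ as a stratum. For a stratum $T$, base change gives $i_T^!K=R\phi_*\,i^!_{\phi^{-1}(T)}\F$. As $X$ is smooth, this complex has cohomology only in degrees $\ge2\codim\phi^{-1}(T)$, hence only in degrees $\ge k+1-\dim T$. So $K[k+1]\in{}^pD^{\ge0}$, and $\HH^q_c(\C^\ell,K)=0$ for $q\le k$. This group is the direct limit of the cohomology of $K$ with supports in the closed balls of radius $c$, which is the limit in the statement. Finally, a class on $X$ vanishing on $X_c$ lifts to $H^q(X,X_c;\F)$, and the lift dies when $c$ increases.
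\end{proof}

The second lemma produces forms with prescribed multiplicities and a small base locus. The conditions are counted after a projection to $\C\PP^p$, which is the source of the exponent $p$.

\begin{lemma}\label{interp}
Let $1\le p\le N$ and $d\ge1$ be integers. Consider finitely many irreducible subvarieties $S\subsetneq\C\PP^N$ with rational numbers $\nu_S>0$, and put $e_S=\max\{1,p-\dim S\}$. Assume that
\begin{equation}\label{hyp}
\sum_S\binom p{e_S}\deg S\,\Big(\frac{\nu_S}d\Big)^{e_S}<1.
\end{equation}

\noindent (i) There are finitely many forms $g_l$, of degrees $m_ld-1$ and of multiplicity at least $m_l\nu_S$ along each $S$, with the following property: each component of their common zero set $B$ has dimension less than $p$ or lies in $\bigcup S$.

\noindent (ii) Let $p\ge2$. For any $S=\{x\}$ which is a point, the multiplicity condition may be replaced by $g_l\in\mathfrak a_{x,m_l}$, for a given sequence of ideals $\mathfrak a_{x,m}\subset\OO_x$, provided that $\nu_S^p$ is replaced in \eqref{hyp} by a number $v_x$ such that
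$$\dim_\C\ \OO_{\C\PP^p,\pr(x)}\big/(\pr^*)^{-1}\mathfrak a_{x,m}\ \le\ v_x\frac{m^p}{p!}+o(m^p)$$
for every linear projection $\pr$ onto $\C\PP^p$ which is defined at $x$.
\end{lemma}

\begin{proof}
Call a form admissible if, for some $m\ge1$, it has degree $md-1$ and satisfies the conditions along all the $S$. The common zero set of the admissible forms is defined by finitely many of them. So it is enough, given an irreducible $p$-dimensional variety $Y\not\subset\bigcup S$, to find an admissible form which is not identically zero on $Y$.

Put $\delta=\sum_{e_S=1}\nu_S\deg S$ and $d'=d-\delta$. By \eqref{hyp} we have $p\delta<d$, so $d'>0$. By \eqref{hyp} and Bernoulli's inequality,
\begin{equation}\label{hyp2}
\sum_{e_S\ge2}\binom p{e_S}\deg S\,\Big(\frac{\nu_S}{d'}\Big)^{e_S}<\Big(\frac d{d'}\Big)^p\Big(1-\frac{p\delta}d\Big)\le1 .
\end{equation}
Let $m$ be large, with all $m\nu_S$ integral. Choose a linear projection $\pr$ onto $\C\PP^p$ whose center misses $Y$ and all the $S$ with $e_S\ge2$. This is possible since these varieties have dimension at most $p$. Then $\pr(Y)=\C\PP^p$.

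For $e=e_S\ge2$, the variety $S'=\pr(S)$ has codimension $e$ and degree at most $\deg S$. Choose constant vector fields $\partial_1,\dots,\partial_e$ on $\C^{p+1}$ spanning a complement to the tangent space of the cone over $S'$ at a general point. A form $g'$ has multiplicity at least $m\nu_S$ along $S'$ exactly when $\partial^\alpha g'$ vanishes on $S'$ for all $|\alpha|<m\nu_S$. If $\deg g'=md'-1$, each $\alpha$ imposes at most as many linear conditions as the value at $md'$ of the Hilbert function of $S'$. Hence $S$ imposes at most
$$\frac{(m\nu_S)^e}{e!}\cdot\deg S\cdot\frac{(md')^{p-e}}{(p-e)!}+o(m^p)$$
conditions. In case (ii), the point $x$ imposes at most $v_xm^p/p!+o(m^p)$ conditions. The space of forms of degree $md'-1$ has dimension $(md')^p/p!+o(m^p)$. By \eqref{hyp2}, some $g'\ne0$ satisfies all the conditions when $m$ is large. The form $\pr^*g'$ does not vanish identically on $Y$.

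For $e_S=1$, pick a form $g_S$ of degree $\deg S$ vanishing on $S$ but not on $Y$. One can take the equation of a general hypersurface cone over $S$, or of $S$ itself in codimension one. Then $\pr^*g'\cdot\prod_{e_S=1}g_S^{m\nu_S}$ is admissible and not identically zero on $Y$.
\end{proof}

\section{Divisibility Results and Supports}

We keep the notation of \S\ref{weight}. The main result is the following.

\begin{thm}\label{main}
Let $k\le n$, and let $\Sigma\subset W$ be a closed subset with $w(\Sigma)<1$. Then the restriction map
$$H^q(\U,\F)=\HH^q(\PP,Rj_*\F)\longrightarrow\HH^q(W\setminus\Sigma,Rj_*\F)$$
is injective for all $q\le k$.
\end{thm}

We construct regular functions which separate most points and have no poles along the divisors in $\E$. The region where they are large carries the cohomology, and it lies in any given neighborhood of the remaining divisors. The idea of passing through such a neighborhood comes from Nori's weak Lefschetz theorem \cite{No}.

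\begin{proof}
\emph{Step 1. The functions.} Let $\Lambda\subset\PP$ be a general linear subspace of dimension $k+1$, and put $X=\U\cap\Lambda$. By the Lefschetz theorem of Hamm and L\^e \cite{HL}, the pair $(\U,X)$ is $(k+1)$-connected. So $H^q(\U,\F)\to H^q(X,\F)$ is injective for $q\le k$.

By Bertini's theorem and generic smoothness, $Z_\Lambda=\pi^{-1}(\Lambda)$ is smooth and transversal to the strata of $D$. It meets only the components $E$ whose center $S$ has codimension at most $k+1$. For these, $S\cap\Lambda$ is reduced, of dimension $k+1-\codim S$ and of degree $\deg S$, and each component of $E\cap Z_\Lambda$ dominates a component of $S\cap\Lambda$.

Apply Lemma \ref{interp}(i) in $\Lambda$ to the components of the varieties $S\cap\Lambda$, for $S$ a center of $\E$, with the numbers $\nu_S$. Since $k+1-p=\lfloor k/2\rfloor$, the sum in \eqref{hyp} is $w(\Sigma)$. We obtain forms $g_l$ whose common zero set $B$ satisfies $\dim(B\cap X)\le p-1\le(k+1)/2$. With $x_i$ the homogeneous coordinates on $\Lambda$, define
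\begin{equation}\label{phi}
\phi=\Big(\frac{x_i\,g_l}{(f^a)^{m_l}}\Big)_{i,l}:X\longrightarrow\C^\ell .
\end{equation}
Then $\phi^{-1}(0)=B\cap X$. Moreover $\phi$ is injective on $X\setminus B$, since the coordinates belonging to an index $l$ with $g_l(x)\ne0$ determine $x$. So Lemma \ref{lef} applies, and
\begin{equation}\label{inj}
H^q(\U,\F)\longrightarrow H^q(X_c,\F)\quad\text{is injective for all $c$ and all } q\le k.
\end{equation}

\emph{Step 2. The poles.} Put $G=\pi^{-1}(\Sigma)$. Let $P_1$ be the union of the components of $\pi^{-1}(W)$ not contained in $G$, let $P_2$ be the union of the non-resonant components of $G$, and put $P=P_1\cup P_2$.

We claim that $\phi$ is regular on $Z_\Lambda\setminus P$. Let $E'$ be a component of $E\cap Z_\Lambda$, where $E\not\subset P$. The order along $E'$ of a coordinate of $\phi$ is at least $\ord_{E'}g_l-m_l\,a\cdot\m_E$. This is non-negative if $a\cdot\m_E\le0$. If $a\cdot\m_E>0$, then $\pi(E)\subset W$, and $E\not\subset P$ forces $E\in\E$. Let $S=\pi(E)$. The ideal of $S$ generates the maximal ideal of $\Lambda$ at the generic point of $\pi(E')$, so
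$$\ord_{E'}g_l\ge m_l\,\nu_S\,b_E\ge m_l\,a\cdot\m_E .$$
Since $Z_\Lambda$ is smooth, the claim follows.

Now let $\Omega$ be an open neighborhood of $P$ in $Z$, in the classical topology. The map $\phi$ is bounded on the compact set $Z_\Lambda\setminus\Omega$, so $X_c\subset\Omega\cap\U$ for large $c$. By \eqref{inj}, the map $H^q(\U,\F)\to H^q(\Omega\cap\U,\F)$ is injective. Let $K$ be the derived direct image of $\F$ under $\U\hookrightarrow Z$. Passing to the limit over $\Omega$, we find that
$$H^q(\U,\F)\longrightarrow\HH^q(P,K)\quad\text{is injective for } q\le k.$$

\emph{Step 3. The cohomology of $P$.} At a point of a non-resonant component $E$, the local complement of $D$ is homotopy equivalent to a torus, one of whose circle factors is a meridian of $E$. As $T_E-\mathrm{id}$ is bijective, the cohomology of $\F$ on this torus vanishes. Hence $K|_{P_2}=0$ and $\HH^q(P,K)=\HH^q(P_1,K)$.

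Next let $v:P_1\setminus G\to P_1$ be the inclusion. We show that $K|_{P_1}\to Rv_*(K|_{P_1\setminus G})$ is an isomorphism. Let $z\in P_1\cap G$. Identify a small polydisc at $z$ with $\C^b\times\C^{n+1-b}$, by a homeomorphism under which $G=\{z_1\cdots z_b=0\}$ and the other components of $D$ are among the hyperplanes $z_i=0$, $i>b$. Put
$$O=(\C^*)^b\times\C^{n+1-b},\qquad O_0=(\C^*)^b\times\{0\}.$$
Since $P_1$ and $G$ have no common component, $O_0\subset P_1$. On stalks at $z$, our morphism is the restriction $R\Gamma(O,K)\to R\Gamma(O\cap P_1,K)$. Both $K$ and the extension by zero of $K|_{P_1}$ have cohomology sheaves which are constant along the orbits of $\mathbb R_{>0}$, acting by scaling on the second factor. By \cite[Proposition 3.7.5]{KS}, the cohomology of such a conic complex is that of its restriction to the zero section. So both sides map isomorphically to $R\Gamma(O_0,K)$, as required.

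Finally $P_1\setminus G=\pi^{-1}(W\setminus\Sigma)$ and $R\pi_*K=Rj_*\F$. Proper base change gives
$$\HH^q(P,K)=\HH^q(P_1\setminus G,K)=\HH^q(W\setminus\Sigma,Rj_*\F).$$
All these identifications are restriction maps, and the theorem follows.
\end{proof}

\begin{cor}\label{cordiv}
Assume that $w(\Sigma)<1$, and that only finitely many points $x\in W\setminus\Sigma$ have $H^q(\U_x,\F)\ne0$ for some $q\le k$. Then there are injections
$$H^q(\U,\F)\hookrightarrow\bigoplus_{x\in W\setminus\Sigma}H^q(\U_x,\F),\qquad q\le k.$$
If there is no such point, then $H^q(\U,\F)=0$ for $q\le k$.
\end{cor}

\begin{proof}
On $W\setminus\Sigma$, the complex $\tau_{\le k}Rj_*\F$ has finite support.
\end{proof}

For $\F=\LL_\lambda$, this bounds the twisted Betti numbers, and hence the higher jumping loci. For localizations of $\LL^\vee$ at primes of height one, it bounds the multiplicities of the factors of the Alexander polynomials. For the one-variable Alexander polynomial of a plane curve, the possibility of omitting a set of singular points was discovered by Degtyarev \cite{De}.

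Combining Corollary \ref{cordiv} with \eqref{cohsupp} and \eqref{homsupp}, we get the strengthened form of \cite[Theorem 3.2]{DM}.

\begin{cor}\label{corsupp}
Let $k\le n$, let $\lambda\in\T^s$, and let $a\in\Z^{s+1}$ be any vector with $\sum a_id_i>0$. Weights are computed with the divisors satisfying $\lambda^{\m_E}=1$.

\noindent (i) If $\lambda\in\supp A^k(\U)$, then the closure of
$$\{x\in W:\ \lambda\in\supp H^q(\U_x,\LL^\vee)\text{ for some } q\le k\}$$
has weight at least $1$.

\noindent (ii) If $\lambda\in\supp A_k(\U)$, then the closure of
$$\{x\in W:\ H_q(\U_x,\LL_\lambda)\ne0\text{ for some } q\le k\}$$
has weight at least $1$.
\end{cor}

\begin{remark}
Take $f^a=f_1$. Theorem 3.2 of \cite{DM} says that the set in (i) is non-empty. Theorem 1.2 of \cite{LM} gives a stratum of $V_1$ of codimension at most $k+1$ in $\PP$ with non-vanishing local homology. Both conclusions follow as soon as the weight is positive.

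Now take $f^a=f_0$, and assume that $H$ is transversal to the rest of $V$. Then each $\U_x$, $x\in H$, is homotopy equivalent to a product having a meridian of $H$ as a factor. So both sets are empty unless $\lambda_1^{d_1}\cdots\lambda_s^{d_s}=1$. This is \cite[Theorem 3.6]{DM}.
\end{remark}

Vectors $a$ with entries of both signs give the following linear consequence. For hyperplane arrangements and complex rank one coefficients, it is essentially \cite[Theorem 1.4]{Xie}, where such vectors also appear.

\begin{cor}\label{corcone}
Let $\pi$ be any embedded resolution of $V$. If $H^k(\U,\F)\ne0$ for some $k\le n$, then $(d_0,\dots,d_s)$ is a non-negative linear combination of the vectors $\m_E$, where $E$ is resonant and $\codim\pi(E)\le k+1$.
\end{cor}

\begin{proof}
Otherwise Farkas' lemma gives $a\in\Z^{s+1}$ with $\sum a_id_i>0$ and $a\cdot\m_E\le0$ for all these $E$. Then $\Sigma=W$ has weight zero, and Theorem \ref{main} gives $H^k(\U,\F)=0$.
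\end{proof}

For a hyperplane arrangement, blowing up the dense edges gives an embedded resolution with one component $E_S$ for each dense edge $S$, see \cite{STV}. Here $b_{E_S}=1$, and $\m_{E_S}$ is the indicator vector of the hyperplanes containing $S$. Taking $\Sigma=W$, we obtain a nonlinear combinatorial condition.

\begin{cor}\label{corarr}
Let $V$ be a hyperplane arrangement, and assume that $H^k(\U,\LL_\lambda)\ne0$ for some $k\le n$. Then for each $a\in\Z^{s+1}$ with $d=\sum a_i>0$,
$$\sum_S\binom p{e_S}\Big(\frac{\max\{0,\sum_{V_i\supset S}a_i\}}{d}\Big)^{e_S}\ge1,$$
where $S$ runs over the dense edges with $\codim S\le k+1$ and $\prod_{V_i\supset S}\lambda_i=1$.
\end{cor}

\begin{remark}
Let $k=n$ and let $S=\{x\}$ be a point. Step 2 uses only that $g_l\in\mathfrak a_{x,m_l}$, where $\mathfrak a_{x,m}$ is defined by the conditions $\ord_Eg\ge m\,a\cdot\m_E$ for the $E\in\E$ with center $x$. So $\nu_x^p$ may be replaced in the weight by the number $v_x$ of Lemma \ref{interp}(ii). For an ordinary cusp of a plane curve, with $f^a$ the equation of the curve, these ideals contain all the monomials of degree at least $6m$ for the weights $(2,3)$. Thus $v_x=6$ is allowed, which is the constant in Nori's theorem.
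\end{remark}

\section{Explicit Computations and Sharpness}

In this section $k=n$ and $a=(1,\dots,1)$, so that $d=\deg V$ and $W=V$.

\begin{example}
\emph{The threshold $1$ cannot be raised.} Let $V$ be the cone over a smooth hypersurface $V'\subset\C\PP^n$ of degree $d\ge3$, and let $\Sigma$ be the vertex. Let $\F$ be the complex rank one local system whose monodromy about $V$ is a $d$-th root of unity $\beta\ne1$. Then $\nu=d$ and $w(\Sigma)=1$, and $Rj_*\F$ vanishes on $V\setminus\Sigma$. However, $\U$ is a line bundle over $\C\PP^n\setminus V'$. So $H^n(\U,\F)$ is a monodromy eigenspace of a homogeneous isolated singularity, and has dimension $\big((d-1)^{n+1}+(-1)^n\big)/d>0$.
\end{example}

\begin{example}\label{exexp}
\emph{The exponent $p$ cannot be raised.} We use a construction going back to Zariski's sextic, compare \cite{Li2}, \cite{Kl}. Consider the polynomial in $n+1$ variables
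$$\varphi=u^2+\sum_{i=1}^ly_iz_i\quad(n=2l),\qquad\varphi=u^2+v^3+\sum_{i=1}^ly_iz_i\quad(n=2l+1).$$
Let $d$ be divisible by $6$. Substitute for $u,v,y_i,z_i$ general forms on $\C^{n+2}$ of degrees $d/2$, $d/3$, $1$, $d-1$. This defines a map $\Psi:\C^{n+2}\to\C^{n+1}$ and a form $f=\varphi\circ\Psi$ of degree $d$.

Away from the origin, a general $\Psi$ is transversal to $\{0\}$ and to $\{\varphi=0\}\setminus\{0\}$. Hence $V=\{f=0\}$ is singular exactly at the zeros of $\Psi$, where it is isomorphic to the germ of $\varphi$. The number of singular points is $\frac d2(d-1)^l$, respectively $\frac{d^2}6(d-1)^l$. In both cases it is less than $d^p$, and the numbers $\nu_x$ can be taken bounded independently of $d$.

Adding to $\Psi$ a general linear form, we get a finite surjective self-map of $\C^{n+2}$. It restricts to a finite surjective map $\{f=1\}\to\{\varphi=1\}\times\C$ which commutes with the monodromies. By transfer, this map is injective on complex cohomology. The monodromy of $\varphi$ on $H^n$ has the eigenvalue $-1$, respectively a primitive sixth root of unity. So $H^n(\U,\F)\ne0$ for a rank one local system $\F$ with non-trivial monodromy about $V$.

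If $p$ were replaced by a larger exponent, even at the cost of a constant factor, the weight of $\Sing V$ would tend to $0$ as $d\to\infty$. Corollary \ref{cordiv} would then fail.
\end{example}

\begin{example}
Let $V$ consist of an even number $d$ of planes in $\C\PP^3$, no three through a line and no five through a point. Let $\F$ be the rank one local system with monodromy $-1$ about each plane. The resonant dense edges are the quadruple points; let $t$ be their number. Corollary \ref{corarr} gives
$$H^2(\U,\F)\ne0\ \Longrightarrow\ t\ge d^2/16 .$$
By contrast, the conditions of \cite{CDO}, \cite{DM}, \cite{LM} and \cite[Theorem 1.4]{Xie} give no information once the planes can be partitioned into $d/4$ concurrent quadruples.

Quadratic growth is the correct order. Take $l\ge2$ general lines $L_i$ in an auxiliary plane $Q$, and two general planes through each $L_i$. Then $d=2l$ and $t=\binom l2<d^2/8$. For the arrangement $V\cup Q$, the resonant dense edges of codimension at most $2$ are $Q$ and the $L_i$. The vector $(1,\dots,1)$ is not a non-negative combination of their indicator vectors, since each $L_i$ would have coefficient $1$ and $Q$ would be counted at least $l$ times. So $H^1(\U\setminus Q,\F)=0$ by Corollary \ref{corcone}. The system $\F$ is trivial on $\U\cap Q$, and the Gysin sequence embeds $H^0(\U\cap Q,\F)=\C$ into $H^2(\U,\F)$.
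\end{example}

\section{The Case of Isolated Singularities}

Assume now that $n\ge2$ and that $V=\{f=0\}$, of degree $d\ge2$, has only isolated singularities. The Milnor fiber $F=\{f=1\}\subset\C^{n+2}$ is a $d$-fold cover of $\U$, and it is $(n-1)$-connected by \cite{KM}. Thus $\pi_n(\U)=H_n(F,\Z)$. Corollary \ref{cordiv} gives no information on the monodromy eigenvalue $1$, for which $V$ itself is resonant. We now treat all eigenvalues, and replace the resolution data by the Tjurina numbers $\tau_x$.

Put $r=\lfloor n/2\rfloor+1$. For each singular point $x$, let $v_x=2^r\,r!\,\tau_x$. If $x$ is an ordinary $\nu_x$-fold point, that is, if its projectivized tangent cone is smooth, we may take $v_x=\nu_x^r$ instead.

\begin{thm}\label{nori}
If $\sum_xv_x<d^r$, then $F$ is $n$-connected. In particular $\pi_n(\U)=0$, and $V$ has no defect, i.e. $b_{n+1}(V)=b_{n+1}(\C\PP^n)$.
\end{thm}

\begin{proof}
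\emph{Step 1. The functions.} Let $J_x\subset\OO_{\PP,x}$ be the Tjurina ideal, which is generated by the partial derivatives of the form $f$. Put $\mathfrak a_x=J_x^2$ or $\mathfrak a_x=\mathfrak m_x^{\nu_x}$, according to the choice of $v_x$. We check that $\mathfrak a_{x,m}=\mathfrak a_x^m$ satisfies the condition in Lemma \ref{interp}(ii), with $p=r$. This is clear in the second case. In the first, $\mathfrak b=(\pr^*)^{-1}J_x$ has colength at most $\tau_x$ in a regular local ring of dimension $r$. By Lech's inequality \cite{Le}, its multiplicity is at most $r!$ times its colength. As $\mathfrak b^{2m}\subset(\pr^*)^{-1}\mathfrak a_x^m$, the condition follows.

We obtain forms $g_l$ of degrees $m_ld-1$, lying in all the $\mathfrak a_x^{m_l}$, whose common zero set $B\supset\Sing V$ has dimension less than $r$. Let $\hat B,\hat V\subset\C^{n+2}$ be the affine cones, origin included, and put
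$$M=\C^{n+2}\setminus\hat V,\qquad M^+=M\cup(\hat V\setminus\hat B),\qquad \hat V^\circ=\hat V\setminus\Sing\hat V .$$
Define $\phi=(x_ig_l/f^{m_l})$ on $M$, as in \eqref{phi}. We have $\dim\hat B\le r\le n/2+1$, and the non-empty fibers of $\phi$ outside the origin are $\C^*$-orbits. So Lemma \ref{lef} applies to $M$ with $k=n$. The function $|\phi|$ extends continuously to $M^+$, with value $\infty$ on $\hat V\setminus\hat B$. Hence $M_c^+=M_c\cup(\hat V\setminus\hat B)$ is open in $M^+$.

\emph{Step 2. A family of discs.} We use an estimate of the kind familiar from Newton's method \cite{Sm}. On the unit sphere of $\C^{n+2}$, choose a continuous function $\alpha\ge0$ which vanishes only over $\Sing V$, and which is comparable over a neighborhood of each singular point $x$ to the norm of a system of generators of $\mathfrak a_x$. Then, for some constant $C$,
\begin{equation}\label{newton}
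\alpha^{j-1}\|D^jf\|\le C|\nabla f|^j,\qquad 2\le j\le d .
\end{equation}
This needs checking only near the singular points. If $\mathfrak a_x=J_x^2$, then $\alpha\asymp|\nabla f|^2$ and $2j-2\ge j$. At an ordinary $\nu$-fold point, let $\delta$ be the distance to the singular line. Then $\alpha\asymp\delta^\nu$, $|\nabla f|\asymp\delta^{\nu-1}$ and $\|D^jf\|=O(\delta^{\max\{\nu-j,0\}})$, and \eqref{newton} follows again.

We also have $|g_l|=O(\alpha^{m_l})$. Hence, given $\epsilon>0$, the inequality $|f|<\epsilon\alpha$ holds at all unit vectors of $M_c^+$ once $c$ is large. In particular $\nabla f\ne0$ on $M_c^+$. There we put $\xi=f\,\overline{\nabla f}/|\nabla f|^2$. By Taylor's formula,
$$f(z+t\xi(z))=f(z)\,\psi_z(t),\qquad\psi_z(t)=1+t+\sum_{j=2}^dc_j(z)t^j,$$
where
$$c_j=\frac{f^{j-1}\,D^jf(\overline{\nabla f},\dots,\overline{\nabla f})}{j!\,|\nabla f|^{2j}} .$$
These coefficients are continuous and invariant under scaling of $z$, and $|c_j|\le C\epsilon^{j-1}$ by \eqref{newton}. For small $\epsilon$, Rouch\'e's theorem shows that $\psi_z$ has exactly one zero $t(z)$ in the disc $|t|<2$. This zero is simple and depends continuously on $z$. The formula $\rho(z)=z+t(z)\xi(z)$ therefore defines a continuous map
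$$\rho:M_c^+\longrightarrow\hat V^\circ$$
which is the identity on $\hat V\setminus\hat B$.

\emph{Step 3. Eigenvalues different from $1$.} Let $\K$ be an algebraically closed field. For $\beta\in\K^*$, let $\F_\beta$ be the pull-back by $f:M\to\C^*$ of the rank one $\K$-local system with monodromy $\beta$. The inclusion $M_c\to M$ factors, through $t=0$, as
$$M_c\longrightarrow\{(z,t):z\in M_c,\ |t|<2,\ t\ne t(z)\}\longrightarrow M,$$
where the second map is $(z,t)\mapsto z+t\xi(z)$. The middle space is a bundle of punctured discs over $M_c$, and $f$ has winding number $1$ around each puncture. If $\beta\ne1$, the pull-back of $\F_\beta$ has no cohomology on the fibers, hence none on the bundle. So $H^n(M,\F_\beta)\to H^n(M_c,\F_\beta)$ is zero. It is injective by Lemma \ref{lef}, and thus $H^n(M,\F_\beta)=0$.

\emph{Step 4. The eigenvalue $1$.} Here the coefficients are $\K$. We use that removing a subvariety of codimension $e$ from a complex manifold is bijective on $H^q$ for $q\le2e-2$, and injective for $q=2e-1$.

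Let $\eta\in H^{n-1}(\hat V^\circ)$. By excision $H^n(M^+,M_c^+)=H^n(M,M_c)$, and the direct limit of these groups is zero. So, after increasing $c$, the class $\rho^*\eta$ extends from $M_c^+$ to $M^+$. Now $M^+$ is the complement in $\C^{n+2}$ of a subvariety of codimension at least $n/2+1$, so $H^{n-1}(M^+)=0$. Therefore $\rho^*\eta=0$, and $\eta$ vanishes on $\hat V\setminus\hat B$. Since $\hat B\cap\hat V^\circ$ has codimension at least $n/2$ in $\hat V^\circ$, we get $\eta=0$.

In the Gysin sequence
$$H^n(\C^{n+2}\setminus\Sing\hat V)\longrightarrow H^n(M)\longrightarrow H^{n-1}(\hat V^\circ),$$
the first group vanishes as well, because $\dim\Sing\hat V\le1$. Hence $H^n(M,\F_1)=0$.

\emph{Step 5. Conclusion.} By the Wang sequence of the fibration $f:M\to\C^*$, each eigenspace of the monodromy on $H^n(F,\K)$ is a quotient of some $H^n(M,\F_\beta)$. So there is no eigenvalue, and $H^n(F,\K)=0$. This holds in every characteristic, so the finitely generated group $H_n(F,\Z)$ is zero. By the Hurewicz theorem, $F$ is $n$-connected. Finally $H^n(\U,\C)\subset H^n(F,\C)$ is zero, and this group is dual to the primitive cohomology $H^{n+1}_0(V)$.
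\end{proof}

\begin{remark}
The exponent $r$ is optimal for every $n\ge2$. For $n$ even we have $r=p$, and Example \ref{exexp} applies. For $n$ odd, the same construction with $\varphi=\sum_{i=1}^ry_iz_i$ gives $(d-1)^r$ nodes and $H^n(F,\C)\ne0$.

We do not claim that the constant is optimal. For nodal hypersurfaces and complex coefficients, the exact minimal numbers of nodes are known for $n=2,3$ by work of Cheltsov, see \cite{Ch}, \cite{Kl}. For all odd $n$, Kloosterman \cite{Kl} derived the bound $(d-1)^r$ from the Eisenbud--Green--Harris conjecture, a proof of which has been announced in \cite{OA}. Those results do not cover general isolated singularities or torsion in $\pi_n(\U)$.
\end{remark}

\begin{cor}
Let $V\subset\C\PP^4$ be a hypersurface of degree $d$ whose singularities are ordinary multiple points, of multiplicities $\nu_x$. If $\sum\nu_x^2<d^2$, then $V$ is factorial.
\end{cor}

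\begin{proof}
Theorem \ref{nori} gives $b_4(V)=1$, which implies factoriality by \cite[Proposition 4.2]{PRS}.
\end{proof}

Polizzi, Rapagnetta and Sabatino \cite{PRS} proved this under the hypothesis $\sum\nu_x<d$. They conjecture that $\sum(\nu_x-1)^2<(d-1)^2$ suffices, which is stronger than what we obtain.

\end{document}
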